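\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\bpf}{\noindent{\sc Proof: }}
\newcommand{\epf}{\hfill$\blacksquare$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Branching processes with interaction on expanders:\\ multicritical points and generalized Feller diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a population living on an expander graph with $n$ vertices. Birth and death rates are nonlinear functions of the local population size, and migration is fast, but at a rate which does not depend on $n$. We show that the total size obeys a closed one dimensional equation with a renormalized drift, up to an error of order almost $1/n$ per individual. We deduce that the model has multicritical points of every order $k\ge2$. Near such a point, with mass and time both measured in units of $n^{1-1/k}$, the population converges, together with its extinction time, to the generalized Feller diffusion
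\[
Z^v_t=v+\int_0^t\sum_{j=1}^ka_j(Z^v_s)^j\,ds+\sigma\int_0^t\int_0^{Z^v_s}W(ds,du).
\]
Up to scaling, every polynomial with $a_k<0$ occurs. The case $k=3$ establishes the finite size scaling of tricritical directed percolation on graphs of bounded degree.
\end{abstract}

\noindent{\footnotesize{\sc Keywords}: branching with interaction, generalized Feller diffusion, expander, tricritical point.\\
\emph{AMS subject classification.} (Primary) 60J80, 60K35, 60F17 (Secondary) 92D25.}

\section*{Introduction}
Suppose that a population of size $j$ gains an individual at rate $b(j)$ and loses one at rate $d(j)$. When $f=b-d$ is nonlinear, the individuals help or hinder each other. Ba and Pardoux \cite{BP} rescale such a model and obtain, with $\sigma=2$, the generalized Feller diffusion
\begin{equation}\label{SDE}
Z^v_t=v+\int_0^t\varphi(Z^v_s)ds+\sigma\int_0^t\int_0^{Z^v_s}W(ds,du),
\end{equation}
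where $W$ is a white noise, as in Dawson and Li \cite{DL}. They also represent it by the local times of a reflected Brownian motion with drift. The logistic case had been treated in \cite{La,LPW}, and jumps were added in \cite{LiPW}. In these works each individual interacts weakly with the whole population, and the drift $\varphi$ is written into the model from the start.

Does \eqref{SDE} also govern a population in which each individual meets only a few others? The theory of absorbing phase transitions predicts that in high dimension it does, near the extinction threshold, and that $\varphi$ is then a polynomial. It should be quadratic at an ordinary critical point \cite{JLS}. It should be cubic at a tricritical point \cite{OK,Lu}, where cooperation is just strong enough to turn gradual extinction into sudden collapse. On $n$ sites, the size and the lifetime of a tricritical population should be of order $n^{2/3}$, see for instance \cite{GH}. We prove these predictions, and their analogues of all orders, on expander graphs.

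Let $\V$ be a set of $n$ sites. Individuals jump independently at rate one according to a matrix $q$. At a site with $j$ individuals, births occur at rate $\eps b(j)$ and deaths at rate $\eps d(j)$. We always assume the following.

\smallskip
\noindent\textbf{Hypothesis A:} $q$ is symmetric and stochastic, and $I-q$ has spectral gap at least $\lambda\in(0,1]$.

\noindent\textbf{Hypothesis B:} $b(0)=d(0)=0$, and the increments $\nabla b(j)=b(j+1)-b(j)$ and $\nabla d(j)=d(j+1)-d(j)$ belong to $[0,1]$.
\smallskip

Hypothesis \textbf{A} holds on any family of regular expanders, hence with high probability on random regular graphs of fixed degree at least three. No transitivity or girth condition is imposed. The number $\eps$ will be small but \emph{fixed} as $n\to\infty$.

Diffusion limits at bifurcation points are known when the total size is itself a Markov chain, see Dolgoarshinnykh and Lalley \cite{DoL} and the general theory of Foxall \cite{Fo}. For spatial systems they are known when the total mass is a martingale \cite{CG,CCC}. Nonlinear spatial systems are usually approached by letting $\eps\to0$ \cite{DN,CDP}. For fixed $\eps$, this locates a threshold only up to an error which does not shrink with $n$. On random regular graphs, the two phases of the contact process are described in \cite{LS,MV}, and a first order transition is found in \cite{CD}. We know of no earlier scaling limit at an absorbing tricritical point, or at a point of higher order, on graphs of bounded degree.

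The difficulty is that local correlations change each coefficient of the drift by an amount independent of $n$, whereas the drift per site must be known up to $o(1/n)$. We replace the population size by its expectation $Q$ a time of order $\log n$ later. We then show that the gradient of any other such forecast is almost parallel to that of $Q$. The proof combines the left--right ordering of \cite{LPW,BP}, the commutation relation of Chafa\"\i{} and Joulin \cite{CJ}, a lace expansion in the spirit of \cite{BS,HS}, and the spectral gap argument used for inertial manifolds \cite{FST}. The gap is essential to this method, and Euclidean tori are not covered.

Section 1 describes the model. The closed equation for $Q$ is derived in section 2, and the convergence to \eqref{SDE} in section 3. In section 4 we construct the multicritical points and state the Ray Knight representation of the limit.

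\section{Discrete model with migration}
\subsection{The model}
For $w\in\R^\V$ we write $\ov w=n^{-1}\sum_xw(x)$ and $\|w\|=(\ov{w^2})^{1/2}$. The kernel $p_t=e^{t(q-I)}$ satisfies
\begin{equation}\label{gap}
\|p_tw-\ov w\|\le e^{-\lambda t}\|w-\ov w\|,\qquad p_t(x,y)\le e^{-\lambda t}+1/n .
\end{equation}
For $u\in\Z_+^\V$ let $|u|=\sum_xu(x)$, $\nabla_xg(u)=g(u+\delta_x)-g(u)$, and let $\nabla g(u)$ be the vector $(\nabla_xg(u))_{x\in\V}$. The population $(U_t)$ has semigroup $P_t$ and generator
\begin{align*}
\L g(u)={}&\sum_{x,y}u(x)q(x,y)\,[g(u-\delta_x+\delta_y)-g(u)]\\
&+\eps\sum_x\big[b(u(x))\nabla_xg(u)-d(u(x))\nabla_xg(u-\delta_x)\big].
\end{align*}
We call \emph{observable} a function $g$ with $g(0)=0$ and bounded gradient. An example is $\hat f(u)=\sum_xf(u(x))$, where $f=b-d$, and the hat will have the same meaning for other functions. Note that $\L|\cdot|=\eps\hat f$. The bracket of the martingale part of $g(U_t)$ has density $\Gamma(g)(U_t)$, where
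\begin{align*}
\Gamma(g)(u)={}&\sum_{x,y}u(x)q(x,y)\,\big[(\nabla_yg-\nabla_xg)(u-\delta_x)\big]^2\\
&+\eps\sum_x\big[b(u(x))(\nabla_xg(u))^2+d(u(x))(\nabla_xg(u-\delta_x))^2\big].
\end{align*}
We denote by $\Gamma_M(g)$ the same expression with $u(x)\wedge M$ in place of $u(x)$ in the three rates.

\subsection{Coupling over the number of ancestors}
Number the ancestors. Order all individuals by the number of their ancestor, and within a family by date of birth. Following \cite{BP}, an individual who is preceded by $i$ others \emph{at its own site} gives birth at rate $\eps\nabla b(i)$ and dies at rate $\eps\nabla d(i)$. For each $j$, the progeny of the first $j$ ancestors then has generator $\L$.

This has two consequences. First, the families of the individuals alive at a given time are contained in independent Yule trees of rate $\eps$, whose particles follow independent random walks. We call this the Yule domination. Second, the family of an ancestor added in last position has a growth rate per individual in $[-\eps,\eps]$. Hence $P_t$ preserves observables, and $\Phi_t(u):=\E_u|U_t|$ satisfies
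\begin{equation}\label{grad}
e^{-\eps t}\le\nabla_x\Phi_t(u)\le e^{\eps t}.
\end{equation}

\subsection{Renormalized quantities}
Under $\P_\rho$, let the $U_0(x)$ be independent Poisson variables of mean $\rho$. Recall that
\begin{equation}\label{poisson}
\partial_\rho\E_\rho g(U_0)=\sum_x\E_\rho\nabla_xg(U_0),\qquad
\mathrm{Var}_\rho\, g(U_0)\le\rho\sum_x\E_\rho(\nabla_xg(U_0))^2 .
\end{equation}
For an observable $g$, put $G^g_t(\rho)=n^{-1}\E_\rho g(U_t)$, and write $G_t$ when $g=|\cdot|$. By \eqref{grad}, $e^{-\eps t}\le G_t'\le e^{\eps t}$, so we can define
\[
H^g_t=G^g_t\circ G_t^{-1},\qquad
\langle g\rangle_t=(H^g_t)'(0)=\frac{\sum_xP_tg(\delta_x)}{\sum_x\Phi_t(\delta_x)} .
\]
The last formula extends $\langle\cdot\rangle_t$ to functions of polynomial growth. We have $H_0^{\hat f}=\tilde f$, where $\tilde f(\rho)=e^{-\rho}\sum_jf(j)\rho^j/j!$ is the mean field drift. Now set
\[
\kappa=\lambda/24,\qquad\beta=\kappa/10,\qquad T=2\kappa^{-1}\log n,
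\]
\[
Q=\Phi_T,\qquad F=H_T^{\hat f},\qquad c_n=G_T'(0),\qquad\sigma_n^2=\eps^{-1}\langle\Gamma(Q)\rangle_T .
\]
The function $F$ is the renormalized drift. We write $F_j=F^{(j)}(0)/j!$.

\smallskip
\noindent\textbf{Constants.} An integer $k\ge2$ is fixed. The symbol $K_t$ stands for a bound $Ce^{\eta t}$, and $n^{a+}$ for a bound $Cn^{a+\eta}$, in which $\eta>0$ can be prescribed at will, provided that $\eps\le\eps_0(\lambda,k,\eta)$. The constant $C$ may depend on $\lambda$, $k$, $\eta$ and on a number $R\ge1$, but not on $\eps$, $n$, $t$, $q$, $b$, $d$. A product of boundedly many factors $K_t$, $e^{C\eps t}$ (with $C=C(k)$) or $t$ is again a $K_t$, and $K_T=n^{0+}$. We shall decrease $\eta$, hence $\eps_0$, finitely many times.

\subsection{Continuous model}\label{cont}
Let $\varphi(z)=\sum_{j=1}^ka_jz^j$ with $a_k<0$, and let $\sigma>0$. Since $\varphi'$ is bounded above on $\R_+$, \eqref{SDE} has a unique solution \cite{DL,BP}. Since $\varphi$ is negative near infinity, $Z^v$ is absorbed at $0$ at a finite time $\zeta^v$ (see \cite{BP}, section 1.5).

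For $v_1<\dots<v_l$, the law of $(Z^{v_1},\dots,Z^{v_l})$ is the only law of an ordered family of nonnegative continuous semimartingales with initial values $v_i$, drifts $\varphi(Z^{v_i}_t)dt$ and brackets $\sigma^2Z_t^{v_i\wedge v_j}dt$. Indeed the successive differences are driven by orthogonal martingales, and the Yamada--Watanabe theorem applies to them one after the other.

\section{A closed equation for the population size}
This section establishes the following result.

\begin{theorem}\label{thA}
Let $\eta>0$ and $\eps\le\eps_0(\lambda,k,\eta)$. For every $R\ge1$,
\[
\|F-\tilde f\|_{C^{k+1}[0,R]}\le C\eps ,
\]
and every configuration $u$ with $Q(u)\le Rn$ satisfies
\[
\big|\eps^{-1}\L Q(u)-nF(Q(u)/n)\big|\le Cn^{\eta-1}\,|u|\,\|u\|_\infty .
\]
\end{theorem}

\subsection{Differences of the semigroup}
We measure observables by the norms
\[
[g]_r=\max_{1\le j\le r}\ \max_{x_1}\sum_{x_2,\dots,x_j}\sup_u|\nabla_{x_1}\cdots\nabla_{x_j}g(u)| .
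\]
Thus $[\hat f]_r\le2^r$.

\begin{lemma}\label{diff}
We have $[P_tg]_r\le e^{C_r\eps t}[g]_r$ and $[\Gamma_M(g)]_r\le C_rM[g]_{r+1}^2$.
\end{lemma}
\bpf
Write $\nabla_J=\prod_{i\in J}\nabla_{x_i}$ for $J=\{1,\dots,j\}$. The discrete Leibniz rule reads
\[
\nabla_J(gh)(u)=\sum_{I\subset J}\nabla_Ig(u)\,\nabla_{J\setminus I}h\Big(u+\sum_{i\in I}\delta_{x_i}\Big).
\]
We apply it with the rates as first factor, and get
\[
\nabla_J\L h=\L\nabla_Jh+\sum_{i\in J}(q-I)_{x_i}\nabla_Jh+R_Jh .
\]
The remainder is a sum over the nonempty $I\subset J$ for which all $x_i$, $i\in I$, equal a same site $z$. The corresponding term is at most $C_r\eps\sup|\nabla_z\nabla_{J\setminus I}h|$. The first two terms generate the Markov semigroup $P_t\otimes p_t^{\otimes j}$, which contracts the norm $\max_{x_1}\sum_{x_2,\dots,x_j}\sup_u|\cdot|$. Duhamel's formula gives $[P_tg]_r\le[g]_r+C_r\eps\int_0^t[P_sg]_rds$, and Gronwall's lemma applies.

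Each term of $\Gamma_M(g)$ is the product of a rate, bounded by $M$, and two first differences of $g$. Expand by the Leibniz rule. The sum over the sites $x,y$ of $\Gamma_M$ is controlled by the factor which carries $\nabla_{x_1}$, because $q$ is doubly stochastic. The sums over $x_2,\dots,x_j$ are controlled by the factors which carry them.
\epf

For $j=1$ the same computation gives the exact relation
\begin{equation}\label{comm}
\nabla_x\L g=\L^x\nabla_xg+\sum_yq(x,y)(\nabla_yg-\nabla_xg)+\eps\nabla f(u(x))\nabla_xg ,
\end{equation}
where $\L^x$ is $\L$ with the birth rate at $x$ raised to $\eps b(u(x)+1)$. We realize the right hand side on top of the process $U$, without altering $U$.

Let $\gamma$ be an independent random walk, called the spine. It carries Poisson \emph{immigration marks} at rate $\eps$ and \emph{weight marks} at rate $2\eps$. Each immigration mark starts a Yule tree of walking \emph{particles}. A particle carries \emph{birth marks} and \emph{death marks}, each at rate $\eps$, and produces a new particle at every birth mark. All marks have independent uniform labels. Particles are never removed, but they are active or inactive. Let $V_s(x)$ be the number of active particles at $x$. The labels are used as follows.
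\begin{itemize}
\item An immigrant arriving at $x$ at time $s$ is active with probability $\nabla b(U_s(x)+V_{s-}(x))$.
\item Consider an active particle at $x$, with $i$ older active particles at $x$. At a birth mark its child is active with probability $\nabla b(U_s(x)+i)$. At a death mark it becomes inactive with probability $\nabla d(U_s(x)+i)$.
\item Inactive particles stay so, and have inactive children.
\end{itemize}
Finally let
\[
X_t=e^{\eps t}\prod_{\text{weight marks }s\le t}\frac{1+\nabla f\big((U_s+V_s)(\gamma_s)\big)}2\ \in[0,e^{\eps t}].
\]
Given everything but the weight marks, $X_t$ has mean $\exp\int_0^t\eps\nabla f((U_s+V_s)(\gamma_s))ds$. When $\gamma_s=x$, the process $U+V$ evolves according to $\L^x$. By \eqref{comm},
\begin{equation}\label{mart}
X_s\,\nabla_{\gamma_s}P_{t-s}g(U_s+V_s),\quad 0\le s\le t,\quad\text{is a bounded martingale.}
\end{equation}
Therefore $\nabla P_tg(u)=\E_uA^g$, where
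\[
A^g(x)=\E\big[X_t\nabla_{\gamma_t}g(U_t+V_t)\,\big|\,U,\ \gamma_0=x\big].
\]
We write $A$ for $A^g$ when $g=|\cdot|$.

\subsection{The gradients are almost parallel}
The main estimate holds for each fixed trajectory of $U$.

\begin{proposition}\label{quenched}
The vector $\Delta=\ov A\,A^g-\ov{A^g}\,A$ satisfies
\[
\|\Delta\|\le K_t[g]_2\,(e^{-\kappa t}+1/n),\qquad
\|\Delta\|_\infty\le K_t[g]_2\,(\sqrt n\,e^{-\kappa t}+1/n).
\]
\end{proposition}
\bpf
All expectations are conditional on $U$. For $h>0$ put $\omega=e^{\lambda h/12}$, $\theta=\omega^{-3}$ and $N=\lfloor t/2h\rfloor$. We choose $h$ so large that $\omega\ge1000$ and $10^N\le K_t$. Then we take $\eps$ so small that
\[
\eps\le\lambda/4,\qquad6\eps^2h\le\lambda\theta^2,\qquad(e^{\eps h}-1)\omega\le1/16 .
\]

\noindent{\sc Step 1. Ribs.} Let $I_i=[ih,(i+1)h)$ for $0\le i<N$, and $I_N=[Nh,t]$. Rib $i$ consists of the marks of the spine during $I_i$ and of the marked Yule trees which they start, followed up to time $t$, regardless of activity. Given $\gamma$, the ribs are independent. For $i<j$, we say that $(i,j)$ is a \emph{link} if some mark of rib $j$ occurs at a site where a particle of rib $i$ is present.

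By \eqref{gap}, the mean number of particles of rib $i$ at a given site at a time $s\in[jh,t]$ is at most
\[
\eps h\,e^{-(\lambda-\eps)(s-(i+1)h)}+e^{\eps t}/n .
\]
The marks of rib $j$ have total intensity at most $3\eps e^{\eps(s-jh)}ds$. Multiplying and integrating over $s$, we find
\[
\P\big((i,j)\text{ is a link}\mid\gamma\big)\le\theta^{2(j-i)}+\iota,\qquad\iota:=3e^{2\eps t}/n .
\]
A link $(i,j)$ \emph{covers} the integers $c$ with $i<c\le j$. Take $\ell$ consecutive ribs $a,\dots,a+\ell-1$, and suppose that their links cover $a+1,\dots,a+\ell-1$. Choose a minimal cover $(i_1,j_1),(i_2,j_2),\dots$, listed from left to right. Minimality forces $i_{r+2}>j_r$. Hence the links of odd rank involve distinct ribs, and so do those of even rank. One of these two families has total length $\sum(j_r-i_r)\ge(\ell-1)/2$. Such a family is determined by its set of endpoints, so there are at most $2^\ell$ candidates. By independence,
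\begin{equation}\label{cover}
\P\big(a+1,\dots,a+\ell-1\text{ are all covered}\mid\gamma\big)\le2^\ell(\theta^{\ell-1}+\ell\iota).
\end{equation}

\noindent{\sc Step 2. A renewal equation.} Let $V'_t$ count the active particles of rib $N$ only. Let $w_a(x)$ be the mean of the weight accumulated on $[ah,t]$ times $\nabla_{\gamma_t}g(U_t+V'_t)$, when the construction is started at time $ah$ with $\gamma_{ah}=x$ and no particles. Since $Nh\le t/2$, the ribs $i<N$ have, given $\gamma$, at most $e^{\eps t}(e^{-\lambda t/2}+1/n)$ particles on average at each site at time $t$. Consequently
\begin{equation}\label{Aw}
\|A^g-w_0\|_\infty\le K_t[g]_2(e^{-\lambda t/2}+1/n).
\end{equation}
Let $\mathsf C_c$ be the operation which modifies the construction by making all particles inactive at time $ch$. We expand
\[
1=\sum_{c=a+1}^N\mathsf C_c\prod_{a<j<c}(1-\mathsf C_j)+\prod_{a<j\le N}(1-\mathsf C_j).
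\]
After $\mathsf C_c$ the construction starts afresh from $\gamma_{ch}$. This yields
\begin{equation}\label{renewal}
w_a=\sum_{c=a+1}^N\Pi_{a,c}w_c+\pi_a,\qquad0\le a\le N.
\end{equation}
Here $\Pi_{a,c}(x,y)$ is the mean, on $\{\gamma_{ch}=y\}$, of $\prod_{a<j<c}(1-\mathsf C_j)$ applied to the weight accumulated on $[ah,ch)$. It does not depend on $g$. The vector $\pi_a$ comes from the last term of the expansion.

If $j$ is not covered, no particle of an earlier rib is present at a mark of a rib of index at least $j$. Then $\mathsf C_j$ changes neither the weights nor $V'_t$, whichever other cuts are made, and the alternating sum vanishes. So \eqref{cover} gives
\begin{align*}
|\Pi_{a,a+\ell}|&\le5^\ell(\theta^{\ell-1}+\ell\iota)\,p_{\ell h}\quad\text{entrywise},\\
\|\pi_a\|_\infty&\le e^{\eps t}[g]_1\,4^\ell(\theta^{\ell-1}+\ell\iota)\quad\text{with }\ell=N-a+1 .
\end{align*}
The formula for the mean of $X$ also gives $|\Pi_{a,a+1}-p_h|\le(e^{\eps h}-1)p_h$.

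\smallskip
\noindent{\sc Step 3. Removing the terms in $1/n$.} For $\ell\ge2$, multiply $\Pi_{a,a+\ell}$ and $\pi_{N-\ell+1}$ by $\theta^{\ell-1}/(\theta^{\ell-1}+\ell\iota)$. Leave them unchanged for $\ell=1$. Call the results $\Pi^\circ$ and $\pi^\circ$. They obey the above bounds with $\iota=0$. Let $w^\circ$ solve \eqref{renewal} with these coefficients. The norms of the $\Pi^\circ_{a,c}$ on $\ell^\infty$ add up over $c$ to at most $2$, and $\|w_c\|_\infty\le e^{\eps t}[g]_1$. By backward induction on $a$,
\begin{equation}\label{ww}
\|w_0-w_0^\circ\|_\infty\le C(N+1)^210^N\iota\,e^{\eps t}[g]_1\le K_t[g]_1/n .
\end{equation}

\noindent{\sc Step 4. The spectral gap.} Let $\tilde w^\circ$ be $w^\circ$ for $g=|\cdot|$, and put
\[
\phi_a=\ov{\tilde w_0^\circ}\,w_a^\circ-\ov{w_0^\circ}\,\tilde w_a^\circ .
\]
Then $\ov{\phi_0}=0$ and $\phi_a=\sum_c\Pi^\circ_{a,c}\phi_c+s_a$. Since $4\theta\omega\le1$, we have $\omega^{N-a}\|s_a\|\le B$ for some $B\le K_t[g]_1$. Let $D=\max_a\omega^{N-a}\|\phi_a\|$ and $\psi_a=\phi_a-p_h\phi_{a+1}$ for $a<N$. Then
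\[
\omega^{N-a}\|\psi_a\|\le D\Big((e^{\eps h}-1)\omega+\sum_{\ell\ge2}5^\ell\theta^{\ell-1}\omega^\ell\Big)+B\le D/8+B .
\]
We compute the mean of $\phi_a$ starting from $0$, and its centred part starting from $N$. Using \eqref{gap}, $\phi_N=s_N$ and $\omega e^{-\lambda h}\le1/2$, we get
\begin{align*}
|\ov{\phi_a}|&\le\sum_{j<a}\|\psi_j\|\le(D/8+B)\,\omega^{a-N},\\
\|\phi_a-\ov{\phi_a}\|&\le\sum_{a\le j<N}e^{-\lambda h(j-a)}\|\psi_j\|+e^{-\lambda h(N-a)}B\le(D/4+3B)\,\omega^{a-N}.
\end{align*}
Thus $D\le3D/8+4B$, so that $\|\phi_0\|\le7B\omega^{-N}\le K_t[g]_1e^{-\kappa t}$. Moreover $\|\phi_0\|_\infty\le\sqrt n\|\phi_0\|$. It remains to replace $w_0^\circ$, $\tilde w_0^\circ$ by $A^g$, $A$, using \eqref{Aw} and \eqref{ww}.
\epf

We now average over $U$. Define a number $r(u)$ and a vector $e(u)$, both depending on $t$ and $g$, by
\[
r(u)=\ov{\nabla P_tg(u)}\big/\,\ov{\nabla\Phi_t(u)},\qquad\nabla P_tg(u)=r(u)\nabla\Phi_t(u)+e(u).
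\]

\begin{proposition}\label{annealed}
If $[g]_2\le1$, then $|r|\le K_t$, $|\nabla_xr|\le K_t/n$, and
\[
\|e(u)\|\le K_t\Big(e^{-\kappa t}+\frac{1+\|u\|}n\Big),\qquad
\|e(u)\|_\infty\le K_t\Big(\sqrt n\,e^{-\kappa t}+\frac{1+\|u\|_\infty}n\Big).
\]
\end{proposition}
\bpf
The bounds on $r$ follow from \eqref{grad}, Lemma \ref{diff} and $|\nabla_x\ov{\nabla P_tg}|\le[P_tg]_2/n$. Next,
\[
\ov{\nabla\Phi_t(u)}\;e(u)=\E_u\Delta-\mathrm{Cov}_u(\ov A,A^g)+\mathrm{Cov}_u(\ov{A^g},A).
\]
The two covariances are treated alike, and we consider the first. The symmetric matrix $\chi_s(y,z)=\sup|\nabla_y\nabla_zP_{t-s}g|$ has row sums at most $K_t$. By \eqref{mart}, the conditional mean of $A^g(x)$ given $U$ up to time $s$ is the integral of $\nabla_{\gamma_s}P_{t-s}g(U_s+V_s)$ against the conditional law of $(\gamma_s,V_s)$ weighted by $X_s$. This weighted law is continuous in $s$, and its first marginal is at most $e^{\eps s}p_s(x,\cdot)$. So each site $z$ at which $U$ changes at time $s$ contributes at most $e^{\eps s}(p_s\chi_s)(x,z)$ to the jump of this martingale. Averaging over $x$, the martingale associated with $\ov A$ has jumps at most $K_t/n$.

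Both martingales are purely discontinuous, since $U$ is a jump process. The site $z$ changes at rate at most $((3+q)U_s)(z)$, and $\E_uU_s\le e^{\eps s}p_su$. Hence
\[
|\mathrm{Cov}_u(\ov A,A^g(x))|\le\frac{K_t}n\int_0^t\big(p_s\chi_s(3+q)p_su\big)(x)\,ds .
\]
The matrix acting on $u$ has row and column sums at most $K_t$. It thus has norm at most $K_t$ for both $\|\cdot\|$ and $\|\cdot\|_\infty$. We conclude by Proposition \ref{quenched}.
\epf

\subsection{Proof of Theorem \ref{thA}}
Two consequences of Proposition \ref{annealed} are needed. The first is that $H^g_t$ stabilizes exponentially fast.

\begin{lemma}\label{stab}
For $t\le T$, $\ \|\partial_tH^g_t\|_{C^{k+1}[0,R]}\le C\eps\,[g]_{2k+3}\,e^{-\beta t}$.
\end{lemma}
\bpf
Let $[g]_{2k+3}\le1$. Only the values $\rho\le Re^{\eps t}$ matter. The Poisson law is invariant under migration. Shifting $U_0(x)$ by one in the death term, we get
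\begin{equation}\label{dotG}
\partial_tG^g_t(\rho)=\E_\rho\,\ov{\xi\,\nabla P_tg(U_0)},\qquad
\xi(x)=\eps b(U_0(x))-\eps\rho\,\frac{d(U_0(x)+1)}{U_0(x)+1}.
\end{equation}
Note that $\E_\rho\|\xi\|^2\le\eps^2K_t$. By \eqref{poisson}, the slope of $H_t^g$ at $G_t(\rho)$ is $r^*=\E_\rho[r\,\ov{\nabla\Phi_t}]/\E_\rho\ov{\nabla\Phi_t}$, all functions being evaluated at $U_0$. Therefore
\[
(\partial_tH^g_t)(G_t(\rho))=\partial_tG^g_t-r^*\partial_tG_t=\E_\rho\big[(r-r^*)\,\ov{\xi\nabla\Phi_t}\,\big]+\E_\rho\,\ov{\xi e}.
\]
From \eqref{poisson} and \eqref{grad}, $\E_\rho(r-r^*)^2\le K_t\mathrm{Var}_\rho\,r\le K_t/n$. Since $n^{-1/2}\le e^{-\kappa t/4}$, Proposition \ref{annealed} shows that $\|\partial_tH^g_t\|_{C^0[0,R]}\le\eps K_te^{-\kappa t/4}$.

On the other hand, we can differentiate $G^g_t$ and \eqref{dotG} in $\rho$ by means of \eqref{poisson}. Lemma \ref{diff} bounds the derivatives of $G^g_t$ of order at most $2k+3$ by $K_t$, and those of $\partial_tG^g_t$ of order at most $2k+2$ by $\eps K_t$. As $G_t'\ge e^{-\eps t}$, the chain rule gives $\|\partial_tH^g_t\|_{C^{2k+2}[0,R]}\le\eps K_t$. The interpolation inequality $\|\cdot\|_{C^{k+1}}^2\le C\|\cdot\|_{C^0}\|\cdot\|_{C^{2k+2}}$ yields the bound $\eps K_te^{-\kappa t/8}\le C\eps e^{-\beta t}$.
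\epf

The second consequence is that every forecast at horizon $T$ is nearly a function of $Q$.

\begin{proposition}\label{closure}
If $Q(u)\le Rn$, then
\[
|P_Tg(u)-nH^g_T(Q(u)/n)|\le n^{-1+}[g]_2\,|u|\,\|u\|_\infty .
\]
\end{proposition}
\bpf
Let $[g]_2\le1$ and $u\ne0$. We join $u$ to another configuration $u'$ by a path $u_0=u,u_1,\dots,u_J=u'$ with $J=|u|+|u'|$. Put $D_j=Q(u_j)-Q(u)$. When $D_j\le0$ we add an individual of $u'$, and otherwise we remove an individual of $u$. Once the required move is no longer available, we perform all the remaining ones. By \eqref{grad}, $|D_j|\le e^{\eps T}$ during the first phase. During the second phase $|D_j|$ increases by at least $e^{-\eps T}$ at each step. Hence $\sum_j|D_j|\le e^{\eps T}(J+D_J^2)$.

We apply Proposition \ref{annealed} at $t=T$, noting that $\sqrt ne^{-\kappa T}\le1/n$. It gives
\[
P_Tg(u_{j+1})-P_Tg(u_j)=r(u_j)(D_{j+1}-D_j)+O\big(n^{-1+}\|u+u'\|_\infty\big).
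\]
Since $|r(u_{j+1})-r(u_j)|\le n^{-1+}$, summation by parts leads to
\[
\big|P_Tg(u')-P_Tg(u)-r(u')D_J\big|\le n^{-1+}\big(J\|u+u'\|_\infty+D_J^2\big).
\]
Now let $u'$ be Poisson, with $\rho$ defined by $nG_T(\rho)=Q(u)$. Then $\E P_Tg(u')=nH^g_T(Q(u)/n)$ and $\E D_J=0$. Moreover $\rho\le n^{-1+}|u|$ and $\rho\le n^{0+}$. By \eqref{poisson}, $\E D_J^2\le n^{0+}|u|$ and $\mathrm{Var}\,r(u')\le n^{-2+}|u|$, so $|\E\, r(u')D_J|\le n^{-1+}|u|$. Finally $\E J^2\le n^{0+}|u|^2$ and $\E\|u'\|_\infty^2\le n^{0+}$. Taking expectations finishes the proof.
\epf

\noindent{\sc Proof of Theorem \ref{thA}:}
Take $g=\hat f$. Integrate Lemma \ref{stab} over $[0,T]$, and apply Proposition \ref{closure} to $\eps^{-1}\L Q=P_T\hat f$.
\epf

\subsection{From $Q$ to the population size}
Here and in section 3, $\eps$ is fixed and $n\to\infty$. Let $M_n=\lceil e^{6\eps T}\rceil$, so that $M_n\le n^{0+}$.

\begin{lemma}\label{apriori}
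Let $\sqrt n\le m\le n$, $\|U_0\|_\infty\le\log n$ and $\tau=n^2\wedge\inf\{s:Q(U_s)>Rm\}$. With probability tending to one, for all $s<\tau$,
\[
\|U_s\|_\infty\le M_n\qquad\text{and}\qquad\big||U_{s+T}|-Q(U_s)\big|\le2m^{3/4}.
\]
\end{lemma}
\bpf
Call an event negligible if its probability decays faster than any power of $n$. Fix a site $x$ and an integer $j\le n^2$. Use the Yule domination from time $s_0=(j-T)^+$, on the event $\{s_0<\tau\}$. The size of a Yule tree is geometric. So, outside a negligible event, all trees have at most $Ce^{\eps T}\log^2n$ particles at time $j+1$. The number of trees which visit $x$ during $[j,j+1]$ is a sum of independent Bernoulli variables. Its mean is at most $Ce^{\eps T}\|p_{j-s_0}U_{s_0}\|_\infty\le Ce^{2\eps T}\log n$, because $p_T\le2/n$. By Chernoff's bound it is at most $Ce^{2\eps T}\log^2n$ outside a negligible event. The product of the two bounds is less than $M_n$ for large $n$.

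Next fix $s\in n^{-2}\Z_+$ and work on $\{s<\tau\}$. The martingale $\Phi_{T-t}(U_{s+t})$, $0\le t\le T$, goes from $Q(U_s)$ to $|U_{s+T}|$ with jumps at most $n^{0+}$. Outside a negligible event the population stays below $n^{0+}m$ until time $s+T+1$, and the bracket is at most $n^{0+}m$. By Bernstein's inequality for martingales, a deviation $m^{3/4}$ is negligible. Each of the $O(n^4)$ relevant time intervals of length $n^{-2}$ contains more than five jumps with probability at most $n^{-6+}$. This extends the bound to all $s<\tau$.
\epf

\begin{corollary}\label{LLN}
Assume that $\|U_0\|_\infty\le\log n$ and $Q(U_0)=O(n)$. Let $\rho_n$ solve $\dot\rho_n=\eps F(\rho_n)$ with $\rho_n(0)=Q(U_0)/n$. Then $|U_{T+t}|/n-\rho_n(t)\to0$ in probability, locally uniformly in $t\ge0$.
\end{corollary}
\bpf
Since $|\hat f(u)|\le|u|$, we have $|F(\rho)|\le\rho$, so $\rho_n$ is locally bounded uniformly in $n$. As long as $Q\le Rn$ and $\|U\|_\infty\le M_n$, the process $Q(U_t)/n$ has drift $\eps F(Q/n)+O(n^{-1+})$ and bracket density $O(n^{-1+})$. Use Gronwall's lemma and Lemma \ref{apriori} with $m=n$.
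\epf

\section{Convergence as $n\to\infty$}
We consider a sequence of models with $n\to\infty$. The matrix $q$ and the functions $b,d$ may depend on $n$, while $\lambda$ and $\eps$ do not. The window of order $k$ is defined as follows.

\smallskip
\noindent\textbf{Hypothesis C:} $d(1)\ge\mu$ for some fixed $\mu>0$, and $n^{1-j/k}F_j\to a_j\in\R$ for $1\le j\le k$, with $a_k<0$.
\smallskip

Section 4 shows how to meet this hypothesis on any sequence of expanders. Put $m=n^{1-1/k}$ and $\varphi(z)=\sum_{j=1}^ka_jz^j$. Place the ancestors at independent uniform sites, and let $U^v$ be the progeny of the first $\lfloor vm/c_n\rfloor$ of them. Define
\[
Z^{n,v}_t=\frac1m\,\big|U^v_{T+mt/\eps}\big|,\qquad\zeta^{n,v}=\frac\eps m\inf\{s:U^v_s=0\}.
\]
The shift by $T=o(m)$ only removes an initial layer, during which the mass is multiplied by $c_n$.

\begin{theorem}\label{thB}
Let $\eps\le\eps_0(\lambda,k,\mu)$ and assume Hypothesis \textbf{C}. For large $n$, the numbers $c_n$ and $\sigma_n$ stay in a compact subset of $(0,\infty)$. Along any subsequence such that $\sigma_n\to\sigma$, and for all $0<v_1<\dots<v_l$,
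\[
\big(Z^{n,v_i},\zeta^{n,v_i}\big)_{1\le i\le l}\Rightarrow\big(Z^{v_i},\zeta^{v_i}\big)_{1\le i\le l},
\]
where $Z$ solves \eqref{SDE}. The trajectories converge for the locally uniform topology.
\end{theorem}

\subsection{The renormalized variance}
We begin with the first assertion.

\begin{lemma}\label{var}
For large $n$, $\ |\log c_n|\le C\eps^2$ and $\big|\sigma_n-\sqrt{b(1)+d(1)}\big|\le C\sqrt\eps$.
\end{lemma}
\bpf
Lemma \ref{stab} gives, for $t\le T$,
\begin{equation}\label{slope}
|\langle g\rangle_T-\langle g\rangle_t|\le C\eps[g]_{2k+3}\,e^{-\beta t}.
\end{equation}
We have $\log c_n=\eps\int_0^T\langle\hat f\rangle_tdt$ and $\langle\hat f\rangle_T=F_1=O(1/m)$. The first bound follows.

The map $\psi\mapsto\langle\Gamma(\psi)\rangle_T^{1/2}$ is a seminorm, and $Q=|\cdot|+\eps\int_0^TP_t\hat f\,dt$. By \eqref{slope} with $t=0$, $\langle\Gamma(|\cdot|)\rangle_T=\eps(b(1)+d(1)+O(\eps))$. It is therefore enough to prove that, for $t\le T$,
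\begin{equation}\label{goal}
\langle\Gamma(\psi)\rangle_T\le K_t/M,\qquad\text{where }\psi=P_t\hat f,\quad M=\lceil e^{\beta t/4}\rceil .
\end{equation}
Apply Proposition \ref{annealed} to a multiple of $\hat f$. Since $1/m=o(e^{-\beta T})$, \eqref{slope} shows that $r(0)=\langle\hat f\rangle_t=O(e^{-\beta t})$. Also $|r(u)-r(0)|\le K_t\ov u$. Hence
\[
\|\nabla\psi(u)\|\le K_t\big(e^{-\beta t}(1+\|u\|)+\ov u\big).
\]
Let $\rho=M^{-3}$, and let $U$ stand for $U_t$ under $\P_\rho$. The Yule domination gives $\E\|U\|^2\le K_t$ and $\E\,\ov U^2\le K_t(\rho^2+\rho/n)\le K_t\rho^2$. So every random configuration $U'\le U$ satisfies
\begin{equation}\label{small}
\E\|\nabla\psi(U')\|^2\le K_t\rho^2 .
\end{equation}
We also need the gradient at the configurations $U-\delta_x$. Form $U'$ by removing one individual from each occupied site, independently with probability $1/M$. Let $x$ be occupied, and condition on a removal at $x$. The difference $\nabla_y\psi(U')-\nabla_y\psi(U-\delta_x)$ is then bounded by $[\psi]_2$, and its absolute value has mean at most $[\psi]_2/M$. It follows that
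\[
(\nabla_y\psi(U-\delta_x))^2\le2M\,\E\big[(\nabla_y\psi(U'))^2\mid U\big]+2[\psi]_2^2/M .
\]
Multiply by $(U(x)\wedge M)(I+q)(x,y)$ and sum over $x,y$. With \eqref{small}, we obtain for $g=\Gamma_M(\psi)$
\[
G^g_t(\rho)\le K_t(M^2\rho^2+\rho/M)\le K_t\,\rho/M .
\]
Lemma \ref{diff} gives $[g]_{2k+3}\le K_tM$. By Taylor's formula, $(G^g_t)'(0)\le G^g_t(\rho)/\rho+\rho[P_tg]_2\le K_t/M$. Then \eqref{slope} implies $\langle g\rangle_T\le K_t/M$.

Finally $\Gamma(\psi)-g\le K_t\hat h$, where $h(j)=(j-M)^+$. Since $\hat h(u)\le|u|^2/M$, we have $\langle\hat h\rangle_t\le K_t/M$, and \eqref{slope} gives $\langle\hat h\rangle_T\le K_t/M$. This proves \eqref{goal}.
\epf

\subsection{Proof of Theorem \ref{thB}}
In this proof constants may also depend on $\eps$, $\mu$, the $a_j$, the $v_i$ and the time horizon. Let $Y^v_t=Q(U^v_{mt/\eps})/m$. We stop all processes as soon as $Q(U^{v_l})>Rm$ or $\|U^{v_l}\|_\infty>M_n$, where $R>v_l$. As $Q$ is increasing, all the $U^{v_i}$ stay until then in
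\[
\mathcal G=\{u:\ Q(u)\le Rm,\ \|u\|_\infty\le M_n\}.
\]
With probability tending to one, $\|U_0^{v_l}\|_\infty\le\log n$. By Lemma \ref{apriori}, the second stopping rule is then asymptotically irrelevant, and we may study $Y^v$ instead of $Z^{n,v}$.

\smallskip
\noindent{\sc Step 1. Initial value and drift.} We have $\ov{\nabla Q(u)}=c_n+O(n^{-1+}|u|)$. Adding the ancestors one at a time, we find $\E Y_0^v\to v$. By the Efron--Stein inequality, $\mathrm{Var}\,Y_0^v\le n^{0+}/m$. The jumps of $Y^v$ are at most $n^{0+}/m$.

On $\mathcal G$, Theorem \ref{thA} and Taylor's formula give
\begin{equation}\label{drift}
\eps^{-1}\L Q=\sum_{j=1}^kn^{1-j/k}F_j\,(Q/m)^j+O\big(n^{-1/k+}\,Q/m\big).
\end{equation}
The left hand side is the drift of $Y^v$, which is thus $\varphi(Y^v)+o(1)$.

\smallskip
\noindent{\sc Step 2. Brackets.} Let $g=\Gamma_{M_n}(Q)$. It equals $\Gamma(Q)$ on $\mathcal G$, and $[g]_2\le n^{0+}$. By \eqref{grad} and the Yule domination,
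\[
0\le\langle\Gamma(Q)-g\rangle_T\le Ce^{2\eps T}\langle|\cdot|^2\rangle_T/M_n\le Ce^{5\eps T}/M_n\to0 .
\]
Since $|(H^g_T)''|\le n^{0+}$, Proposition \ref{closure} shows that
\begin{equation}\label{PTg}
P_Tg=(\eps\sigma^2+o(1))\,Q\quad\text{uniformly on }\mathcal G .
\end{equation}
The function $\Psi=\int_0^TP_sg\,ds$ satisfies
\begin{equation}\label{Psi}
\L\Psi=P_Tg-g,\qquad[\Psi]_1\le n^{0+},\qquad0\le\Psi\le n^{0+}Q .
\end{equation}
Over a time of order $m$, the martingale part of $\Psi(U^v)$ has bracket at most $n^{0+}m^2$. Hence $\int(g-P_Tg)(U^v_s)ds$ is uniformly $O(n^{0+}m)=o(m^2)$ in probability. By \eqref{PTg}, the bracket of $Y^v$ is $\sigma^2\int_0^tY^v_sds+o(1)$.

Now let $v<v'$, $U=U^v$ and $U'=U^{v'}$. Every jump of $U$ is also a jump of $U'$. Put $\chi(x,y)=\sup|\nabla_x\nabla_yQ|$. The density of the joint bracket of $Q(U)$ and $Q(U')$ differs from $\Gamma(Q)(U)$ by at most
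\[
n^{0+}\sum_{x,y}\big((3+q)U_s\big)(x)\,\chi(x,y)\,(U'_s-U_s)(y).
\]
For $s\le T$ this is at most $n^{0+}m$. For $s>T$, condition on the state at time $s-T$. Then $U_s$ and $U'_s-U_s$ are dominated by two independent families of Yule trees. Each has mean density at most $n^{-1+}m$ at every site. So the display has conditional mean at most $n^{-1+}m^2=o(m)$. The joint bracket of $Y^v$ and $Y^{v'}$ is therefore also $\sigma^2\int_0^tY^v_sds+o(1)$.

By the Aldous--Rebolledo criterion the stopped processes are tight, with continuous limits. Every limit solves the martingale problem of section \ref{cont} until its last coordinate reaches $R$. That problem has a unique solution, which does not explode. Letting $R\to\infty$ proves the convergence of the trajectories.

\smallskip
\noindent{\sc Step 3. Extinction times.} We must show that a small population dies out quickly. By \eqref{drift}, $|\L Q|\le CQ/m$ on $\mathcal G$. Consider
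\[
\Lambda=Q^{1/2}-\tfrac18Q^{-3/2}\Psi\qquad\text{on }\mathcal G\cap\{Q\ge m^{1/8}\}.
\]
There, and one jump away, $\Lambda=(1+o(1))Q^{1/2}$. The total jump rate is at most $n^{0+}Q$, and the jumps of $Q$ and $\Psi$ are at most $n^{0+}$. Taylor's formula and \eqref{Psi} give
\[
\L\Lambda=\tfrac12Q^{-1/2}\L Q-\tfrac18Q^{-3/2}P_Tg+O(n^{0+}Q^{-3/2}).
\]
By \eqref{PTg} there is $c>0$ such that, for small $\delta$ and large $n$, we have $\L\Lambda\le-c(\delta m)^{-1/2}$ when $m^{1/8}\le Q\le\delta m$. Start in this range with $Q\le\delta^2m$, and use optional stopping. The mean exit time is at most $C\delta^{3/2}m$, and the exit is upwards with probability at most $2\sqrt\delta$.

Suppose next that $0<Q\le m^{1/4}$. On $\mathcal G$, deaths occur at rate at least $\eps\mu|u|/M_n$, and each lowers $Q$ by at least $e^{-\eps T}$. The concavity of the square root then gives, for large $n$,
\[
\L Q^{1/2}\le CQ^{1/2}/m-\frac{\eps\mu e^{-3\eps T}}{8M_n}\,Q^{-1/2}\le-m^{-1/4}.
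\]
Starting from $Q\le m^{1/8}$, the mean exit time from this range is $o(m)$, and the exit is upwards with probability at most $m^{-1/16}$.

Thus, once $Y^v\le\delta^2$, the probability that the process is neither extinct nor stopped after a further rescaled time $\delta$ is at most $C\sqrt\delta+o(1)$. Note that $\zeta^{n,v}$ is the hitting time of $0$ by $Y^v$. Take a Skorohod representation of $Y^v\Rightarrow Z^v$. Then $\liminf\zeta^{n,v}\ge\zeta^v$, while $Y^v_{\zeta^v}\le\delta^2$ for large $n$. Letting $\delta\to0$ and then $R\to\infty$, we conclude that $\zeta^{n,v}\to\zeta^v$ in probability.
\epf

\section{Multicritical points and Ray Knight representation}
It remains to express Hypothesis \textbf{C} in terms of the original rates. We fix $b$ and $d$ such that the interaction is first felt in groups of $k$ individuals.

\smallskip
\noindent\textbf{Hypothesis D:} $f(1)=\dots=f(k-1)=0>f(k)$, and $2\mu\le\nabla d\le1-2\mu$ for some $\mu>0$.
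\smallskip

An example is $b(j)=j/2$, $d(j)=j/2+(j-k+1)^+/4$. For $\alpha\in[-\mu,\mu]^{k-1}$, replace $d(j)$ by $d(j)-\alpha_j$ for $1\le j<k$. Hypothesis \textbf{B} still holds. Call $f_\alpha$ the new interaction function, and let $\Theta(\alpha)=(F_1,\dots,F_{k-1})$ be computed in the modified model.

\begin{theorem}\label{thC}
Assume Hypothesis \textbf{D} and $\eps\le\eps_0(\lambda,k,\mu,f(k))$.
\begin{itemize}
\item[i)] The map $\Theta$ is bi--Lipschitz and its image contains a neighbourhood of $0$, uniformly in $n$ and $q$. Its unique zero $\alpha^*_n$, the multicritical point, satisfies $|\alpha_n^*|\le C\eps$. At this point $F_k=f(k)/k!+O(\eps)<0$.
\item[ii)] Any sequence of graphs satisfying Hypothesis \textbf{A}, with $n\to\infty$, has a subsequence along which $F_k$ and $\sigma_n$, computed at $\alpha_n^*$, converge to some $a_k<0$ and $\sigma>0$. For arbitrary $a_1,\dots,a_{k-1}$, the conclusion of Theorem \ref{thB} holds along this subsequence, with these values of $a_k$ and $\sigma$, for the parameters
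\[
\alpha_n=\Theta^{-1}\big((a_jn^{j/k-1})_{1\le j<k}\big).
\]
\end{itemize}
\end{theorem}
\bpf
The generator is affine in $\alpha$, and
\[
(\partial_{\alpha_i}\L)g(u)=\eps\sum_x{\bf1}_{\{u(x)=i\}}\nabla_xg(u-\delta_x).
\]
The Leibniz rule gives $[(\partial_{\alpha_i}\L)g]_r\le C_r[g]_{r+1}$. We iterate the identity $\partial_{\alpha_i}P_t=\int_0^tP_{t-s}(\partial_{\alpha_i}\L)P_s\,ds$ and use Lemma \ref{diff}. This shows that all derivatives in $\alpha$ of $P_t\hat f_\alpha$ and $\Phi_t$, of order at most $2k+2$, have norm $[\,\cdot\,]_{2k+3}$ at most $K_t$. The proof of Lemma \ref{stab} therefore applies with the interpolation performed on $[0,1]\times[-\mu,\mu]^{k-1}$. It yields $\|F-\tilde f_\alpha\|_{C^{k+1}}\le C\eps$, jointly in the density and in $\alpha$. Now
\[
\tilde f_\alpha(\rho)=e^{-\rho}\Big(\sum_{j<k}\alpha_j\frac{\rho^j}{j!}+\sum_{j\ge k}f(j)\frac{\rho^j}{j!}\Big).
\]
So $\Theta$ is within $C\eps$, in $C^1$ norm, of a fixed invertible triangular linear map. Moreover $F_k=f(k)/k!+O(|\alpha|+\eps)$, and $F_k$ is uniformly Lipschitz in $\alpha$. The contraction principle proves i).

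The subsequence in ii) exists by i) and Lemma \ref{var}. We have $|\alpha_n-\alpha_n^*|=O(n^{-1/k})$, so $F_k$ has the same limit at both points. The same is true of $\sigma_n$. Indeed, by Step 2 above, $\eps\sigma_n^2=\langle\Gamma_{M_n}(Q)\rangle_T+o(1)$, and the bounds just obtained show that the first term is Lipschitz in $\alpha$ with constant $n^{0+}$. Hypothesis \textbf{C} holds at $\alpha_n$ by construction.
\epf

\begin{remark}
{\rm Take $k=3$. The tricritical window has widths $n^{-2/3}$ and $n^{-1/3}$ in the coordinates $F_1$ and $F_2$. Inside it, mass and extinction time scale as $n^{2/3}$. Near $\rho=0$ and $\alpha=\alpha_n^*$, the function $F(\rho)/\rho=F_1+F_2\rho+F_3\rho^2+O(\rho^3)$ is strictly concave. Consider the equation of Corollary \ref{LLN} as $F_1$ increases through $0$. If $F_2<0$, its positive stable equilibrium grows linearly from $0$. If $F_2=0$, it grows like $\sqrt{F_1}$. If $F_2>0$, it already exists for small negative $F_1$, together with the stable state $0$.}
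\end{remark}

We finally connect the limit with the exploration process of \cite{BP}. Let $\varphi$ be $C^1$, with $\varphi(0)=0$, $\varphi'$ bounded above and $\varphi\le0$ near infinity. The generalized Ray Knight theorem (\cite{BP}, section 3.3) concerns the weak solution of
\[
H_s=B_s+\frac12\int_0^s\varphi'(L_r(H_r))dr+\frac12L_s(0),
\]
where $B$ is a Brownian motion and $L_s(t)$ is the local time of $H$ at level $t$. With $S_v=\inf\{s:L_s(0)>v\}$, it states that the field $\{L_{S_v}(t)\}$ has the law of the solution of \eqref{SDE} with $\sigma=2$.

\begin{corollary}
Assume the hypotheses of Theorem \ref{thC}, and let $\varphi$ be any polynomial of degree $k$ with $\varphi(0)=0$ and negative leading coefficient. Along the subsequence of ii), one can choose $\alpha_n$, and multiply the units of mass and time by constants, in such a way that the rescaled population sizes converge to $\{L_{S_v}(t),\,t\ge0\}$, jointly for finitely many values of $v$.
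\end{corollary}
\bpf
Replacing $Z^v_t$ by $cZ^{v/c}_{st}$ changes $\sigma^2$ into $cs\sigma^2$ and $a_j$ into $sc^{1-j}a_j$. Choose $c,s>0$ so as to obtain $\sigma=2$ and the required leading coefficient. The other coefficients are free, by Theorem \ref{thC}.
\epf

\begin{thebibliography}{99}
\bibitem{BP} M. Ba, E. Pardoux, Branching processes with competition and generalized Ray Knight Theorem, arXiv:1304.0710.
\bibitem{BS} D. Brydges, T. Spencer, Self-avoiding walk in 5 or more dimensions, \emph{Comm. Math. Phys.} 97, 1985.
\bibitem{CJ} D. Chafa\"\i, A. Joulin, Intertwining and commutation relations for birth--death processes, \emph{Bernoulli} 19, 2013.
\bibitem{CD} S. Chatterjee, R. Durrett, A first order phase transition in the threshold-$\theta\ge2$ contact process on random $r$-regular graphs and $r$-trees, arXiv:1011.1567.
\bibitem{CCC} Y.-T. Chen, J. Choi, J. T. Cox, On the convergence of densities of finite voter models to the Wright--Fisher diffusion, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 52, 2016.
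\bibitem{CDP} J. T. Cox, R. Durrett, E. Perkins, Voter model perturbations and reaction diffusion equations, \emph{Ast\'erisque} 349, 2013.
\bibitem{CG} J. T. Cox, A. Greven, On the long term behavior of some finite particle systems, \emph{Probab. Theory Related Fields} 85, 1990.
\bibitem{DL} D. Dawson, Z. Li, Stochastic equations, flows and measure-valued processes, \emph{Ann. Probab.} 40, 2012.
\bibitem{DoL} R. Dolgoarshinnykh, S. Lalley, Critical scaling for the SIS stochastic epidemic, \emph{J. Appl. Probab.} 43, 2006.
\bibitem{DN} R. Durrett, C. Neuhauser, Particle systems and reaction-diffusion equations, \emph{Ann. Probab.} 22, 1994.
\bibitem{FST} C. Foias, G. Sell, R. Temam, Inertial manifolds for nonlinear evolutionary equations, \emph{J. Differential Equations} 73, 1988.
\bibitem{Fo} E. Foxall, Limit processes and bifurcation theory of quasi-diffusive perturbations, arXiv:2101.08777.
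\bibitem{GH} Graph and hypergraph dynamics meet at a tricritical point, preprint, arXiv:2612.09087.
\bibitem{HS} T. Hara, G. Slade, On the upper critical dimension of lattice trees and lattice animals, \emph{J. Stat. Phys.} 59, 1990.
\bibitem{JLS} H.-K. Janssen, S. L\"ubeck, O. Stenull, Finite-size scaling of directed percolation in the steady state, arXiv:0705.1320.
\bibitem{LS} S. Lalley, W. Su, Contact processes on random regular graphs, \emph{Ann. Appl. Probab.} 27, 2017.
\bibitem{La} A. Lambert, The branching process with logistic growth, \emph{Ann. Appl. Probab.} 15, 2005.
\bibitem{LPW} V. Le, E. Pardoux, A. Wakolbinger, ``Trees under attack'': a Ray--Knight representation of Feller's branching diffusion with logistic growth, \emph{Probab. Theory Related Fields} 155, 2013.
\bibitem{LiPW} Z. Li, E. Pardoux, A. Wakolbinger, The height process of a continuous-state branching process with interaction, \emph{J. Theoret. Probab.} 35, 2022.
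\bibitem{Lu} S. L\"ubeck, Tricritical directed percolation, \emph{J. Stat. Phys.} 123, 2006.
\bibitem{MV} J.-C. Mourrat, D. Valesin, Phase transition of the contact process on random regular graphs, \emph{Electron. J. Probab.} 21, 2016.
\bibitem{OK} T. Ohtsuki, T. Keyes, Nonequilibrium critical phenomena in one-component reaction-diffusion systems, \emph{Phys. Rev. A} 35, 1987.
\end{thebibliography}
\end{document}
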